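\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wA}{\widetilde A}
\newcommand{\Ami}{A_{\min}}
\newcommand{\Ama}{A_{\max}}
\newcommand{\Af}{A_{\rm free}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inj}{\operatorname{i}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\se}{\sigma_{\rm ess}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{Spectral classification of selfadjoint exterior elliptic problems}
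\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grubb showed that nonelliptic boundary conditions can enlarge the essential spectrum of a strongly elliptic operator of order $2m$ on an exterior domain in $\R^n$ arbitrarily, and can never reduce it. We determine what such conditions can do to the spectral measure.

For $(-\Delta)^m$ on a connected exterior domain, and for powers of nonnegative compactly supported perturbations of $-\Delta$, we classify all selfadjoint realizations up to unitary equivalence. They are the orthogonal sums of the free operator and a selfadjoint operator $S$. The only condition on $S$ is $S\le0$ when $m=1$, and there is no condition when $m\ge2$.

For general coefficients we prescribe simultaneously the essential spectrum, the absolutely continuous part and, up to discrete eigenvalues, the part in all the gaps. We also show that Grubb's formula extends to absolutely continuous parts if and only if $n\le 2m$.

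\medskip\noindent
{\it MSC:} 35J40, 35P05, 47A10, 47A40, 47B25.
\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ and $A=\sum_{|\alpha|\le2m}a_\alpha(x)D^\alpha$ is a formally selfadjoint operator on $\R^n$. Its coefficients are smooth and bounded together with all their derivatives, and its principal symbol is at least $c|\xi|^{2m}$ for some $c>0$. After adding a constant we may assume that
\begin{equation}\label{pos}
(Au,u)\ge c\|u\|_{H^m}^2,\qquad u\in C_0^\infty(\R^n).
\end{equation}
We write $A_0$ for the selfadjoint realization in $L_2(\R^n)$, and put
\[
\Lambda=\se A_0,\qquad \cG=\R\setminus\Lambda .
\]
The set $\cG$ may have many components. Let $\cO\subset\R^n$ be compact and let $\Omega=\R^n\setminus\cO$. No regularity of $\cO$ is required unless it is mentioned. The selfadjoint realizations $\wA$ of $A$ in $L_2(\Omega)$ are parametrized by the selfadjoint operators $T$ in closed subspaces $V$ of the nullspace $Z$ of the maximal realization, see Section~\ref{desc}.

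Birman \cite{B62} proved that the classical boundary conditions all give the essential spectrum $\Lambda$. Grubb \cite[Cor.~4.2, Th.~6.1]{G11} admitted nonelliptic conditions and obtained
\begin{equation}\label{grubb}
\se\wA=\se A_0\cup\se T .
\end{equation}
In her result the boundary is smooth, $T$ is invertible, and $V$ is either $Z$ or the space belonging to an elliptic normal boundary condition. Formula \eqref{grubb} identifies a set. It leaves open the type and the multiplicity of the spectrum.

Finer information is known in two directions. For sufficiently regular boundary conditions the absolutely continuous part does not change; see Gesztesy and Malamud \cite{GM08} and Malamud \cite{M10}, and Mantile, Posilicano and Sini \cite{MPS18} for limiting absorption principles. Ikebe \cite{I68} showed that wave operators exist for every selfadjoint realization of $-\Delta$, and Malamud and Neidhardt \cite{MN11} studied the persistence of absolutely continuous parts in abstract extension theory.

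The other direction concerns gaps. Following work with Albeverio, Neidhardt and Weidmann (see \cite{ABN98}), Brasche \cite[Th.~27]{Br04} proved that inside \emph{one} gap of a symmetric operator with infinite deficiency indices, the unitary equivalence class of a selfadjoint extension can be prescribed freely. For several gaps, Albeverio, Brasche, Malamud and Neidhardt \cite{ABMN05} treated orthogonal sums of infinitely many copies of one operator, under a monotonicity condition on the Weyl function. More recent constructions of prescribed essential spectrum are given in \cite{BK22,Mi23}. These results do not describe the singular spectrum that a general realization can have inside $\Lambda$.

Here we ask which selfadjoint operators are unitarily equivalent ($\simeq$) to realizations of $A$. For a selfadjoint operator $X$, we denote by $X_\ac$ its absolutely continuous part and by $X_\cF$ its part in the spectral subspace of a Borel set $\cF$. All Hilbert spaces are separable, and the auxiliary ones may have any dimension, including $0$. Our results are the following.

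\medskip
1) \emph{Complete classification} (Theorem~\ref{class}). Let $\Omega$ be connected and let $\cO$ have an interior point. Let $A=L^m$, where $L\ge0$ is a real second-order operator as in \eqref{L}, equal to $-\Delta$ outside a ball. Up to unitary equivalence, the selfadjoint realizations of $A$ on $\Omega$ are exactly the operators
\[
(-\Delta)^m_{\R^n}\oplus S,\qquad
\begin{cases}S=S^*\le0&\text{if }m=1,\\ S=S^*\text{ arbitrary}&\text{if }m\ge2.\end{cases}
\]
Thus no selfadjoint boundary condition gives the Laplacian any positive singular spectrum, whereas for $m\ge2$ every kind of embedded spectrum occurs.

\medskip
2) \emph{General coefficients} (Theorem~\ref{inverse}). Let $V\subset Z$ be closed and infinite dimensional. For every selfadjoint operator $S$ there is a $T$ in $V$ such that
\begin{equation}\label{three}
\se\wA=\Lambda\cup\se S,\qquad \wA_\ac\simeq (A_0)_\ac\oplus S_\ac,\qquad \wA_\cG\simeq S_\cG\oplus S_{\rm d},
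\end{equation}
where $S_{\rm d}$ has no essential spectrum in $\cG$. The spectrum of $S_{\rm d}$ can be kept away from any given compact subset of the resolvent set of the Dirichlet realization. Conversely, every selfadjoint realization satisfies \eqref{three} for some $S$. In general one can neither omit $S_{\rm d}$ nor prescribe the singular part on $\Lambda$.

\medskip
3) \emph{The role of $T$} (Theorems~\ref{ess} and \ref{threshold}). Formula \eqref{grubb} holds for every selfadjoint realization and every $\cO$. For a smooth boundary, its analogue $\wA_\ac\simeq(A_0)_\ac\oplus T_\ac$ holds for all selfadjoint realizations if and only if $n\le2m$.

\medskip
So the operator $T$ in 2) cannot in general be taken as a copy of $S$. We find it by solving a nonlinear equation for an isometry that intertwines $S$ with the maximal realization. For 1) we intertwine a normal $m$-th root of $S$ with $L$, and we must show in addition that the rest of the realization has no singular spectrum. For general coefficients we do not obtain an exact classification; what remains open is stated in Remark~\ref{sharp}.

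\section{Description of the operators}\label{desc}

Let $H=L_2(\Omega)$. Let $\Ami$ be the closure of $A|_{C_0^\infty(\Omega)}$, and put $\Ama=\Ami^*$ and $Z=\ker\Ama$. The selfadjoint realizations of $A$ are the selfadjoint extensions of $\Ami$. The Dirichlet realization $A_\gamma$ is the Friedrichs extension, with form domain $H^m_0(\Omega)$. We set
\[
B=A_\gamma^{-1},\qquad \pr_\zeta=I-B\Ama .
\]
Then $\pr_\zeta$ maps $D(\Ama)$ onto $Z$, with kernel $D(A_\gamma)$. For a closed subspace $V\subset H$, $\inj_V$ is the inclusion and $\pr_V=\inj_V^*$.

By the theory of Kre\u\i n, Vishik and Birman, in the form given in \cite{G68}, the formula
\begin{equation}\label{corr}
D(\wA)=\{u\in D(\Ama)\mid \pr_\zeta u\in D(T),\ \pr_VAu=T\pr_\zeta u\}
\end{equation}
defines a bijection between the selfadjoint realizations and the selfadjoint operators $T$ in closed subspaces $V\subset Z$. Here $V$ is the closure of $\pr_\zeta D(\wA)$. If $T$ has a bounded inverse, then
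\begin{equation}\label{krein}
\wA^{-1}=B+\inj_VT^{-1}\pr_V .
\end{equation}

By the \emph{smooth case} we mean that $\cO$ is the closure of a nonempty smooth bounded open set, with boundary $\Sigma$. We then use the following facts, recalled in \cite[Sections 5--6]{G11}; see also \cite{LM72}. The Dirichlet trace $\gamma=\{\gamma_j\}_{j<m}$ restricts to an isomorphism
\[
\gamma_Z:Z\to{\prod}_{0\le j<m}H^{-j-\frac12}(\Sigma),
\]
so $\dim Z=\infty$. The operator $B$ maps $H^s(\Omega)$ into $H^{s+2m}(\Omega)$ for $s\ge0$. There is a normal system of Neumann traces $\chi=\{\chi_j\}_{j<m}$, with $\chi_j$ of order $2m-1-j$, such that $(Aw,z)=(\chi w,\gamma z)$ for $w\in D(A_\gamma)$ and $z\in Z$. Equivalently,
\begin{equation}\label{prZ}
\pr_Z=\gamma_Z^*\chi B .
\end{equation}
Realizations with $V=Z$ represent Neumann-type conditions $\chi u=C\gamma u$, with $C$ in general nonlocal.

We write $\cC_1$ and $\cC_2$ for the trace class and the Hilbert--Schmidt class, $\|\cdot\|_1$ and $\|\cdot\|_2$ for their norms, and $s_l$ for singular values. The spectral measure of $X$ is $E_X$. Two standard results will be used, see \cite[Ch.~6]{Y92}.
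\begin{itemize}
\item[(a)] (Weyl; Kato--Rosenblum, Birman--Kre\u\i n.) Two bounded selfadjoint operators, or two unitary operators, have the same essential spectrum if their difference is compact. Their absolutely continuous parts are unitarily equivalent if the difference is in $\cC_1$.
\item[(b)] (Pearson.) Let $X_1,X_2$ be selfadjoint, and let $J$ be bounded with $JD(X_1)\subset D(X_2)$. If $X_2J-JX_1$ extends to an operator in $\cC_1$, then $e^{itX_2}Je^{-itX_1}$ converges strongly on the absolutely continuous subspace of $X_1$ as $t\to+\infty$. The limit intertwines $X_1$ and $X_2$.
\end{itemize}

\section{Cutoff arguments}

Fix $\eta\in C_0^\infty(\R^n)$ with $0\le\eta\le1$ and $\eta=1$ near $\cO$. The commutator $[A,\eta]$ has order at most $2m-1$, and its coefficients are in $C_0^\infty(\Omega)$. Functions on $\Omega$ are extended by zero when necessary.

\begin{lemma}\label{cut}
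$1^\circ$ Let $\wA$ be a selfadjoint realization, $\cF$ a bounded Borel set, and $\mathcal D$ a differential operator with coefficients in $C_0^\infty(\Omega)$. Then $\mathcal DE_{\wA}(\cF)$ and $\mathcal DE_{A_0}(\cF)$ are in $\cC_1$.

$2^\circ$ The operator $B^{1/2}\inj_Z$ is compact.

$3^\circ$ $\se A_\gamma=\Lambda$.
\end{lemma}

\begin{proof}
$1^\circ$ All the operators $A^kE_{\wA}(\cF)$ are bounded. By interior regularity, $\mathcal DE_{\wA}(\cF)$ is therefore bounded into $H^s$ for every $s$, and the functions in its range have support in a fixed compact set. Hence it is of trace class. The same holds for $A_0$.

$2^\circ$ Let $z_k\to0$ weakly in $Z$. By interior regularity $z_k\to0$ in $C^\infty(\Omega)$, so
\[
(1-\eta)z_k=-A_0^{-1}[A,\eta]z_k\to0\quad\text{in }L_2 .
\]
Since $B^{1/2}$ maps into $H_0^m(\Omega)$, the operator $\eta B^{1/2}$ and its adjoint are compact. Thus also $B^{1/2}\eta z_k\to0$.

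$3^\circ$ This is Birman's decomposition principle. A singular sequence $u_k$ for $A_\gamma$ or $A_0$ is bounded in $H^m(\R^n)$, and in $H^{2m}$ near the support of $\nabla\eta$. So $\eta u_k$ and $[A,\eta]u_k$ tend to $0$ in $L_2$, and $(1-\eta)u_k$ is a singular sequence for the other operator.
\end{proof}

The next statement is of a classical kind, cf.\ \cite{I68}. We include the proof because nothing is assumed about the boundary condition.

\begin{proposition}\label{wave}
Every selfadjoint realization satisfies $\wA\simeq(A_0)_\ac\oplus S$ for some selfadjoint $S$. Moreover $(A_\gamma)_\ac\simeq(A_0)_\ac$. In these statements $A_0$ may be replaced by the realization on $\R^n$ of any operator of the same class that agrees with $A$ outside a ball.
\end{proposition}

\begin{proof}
Put $Jf=(1-\eta)f|_\Omega$; this maps $D(A_0)=H^{2m}(\R^n)$ into $D(\Ami)$. For a bounded interval $\cF$,
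\[
\wA JE_{A_0}(\cF)-JE_{A_0}(\cF)A_0=-[A,\eta]E_{A_0}(\cF)\in\cC_1 .
\]
By (b), and since $\cF$ is arbitrary, $e^{it\wA}Je^{-itA_0}$ has a strong limit $\mathcal W$ on the absolutely continuous subspace of $A_0$. The limit is isometric, because $\eta E_{A_0}(\cF)$ is compact and $e^{-itA_0}f\to0$ weakly for $f$ in that subspace. Its range reduces $\wA$, which gives the first assertion.

If $\wA=A_\gamma$, then $\eta E_{A_\gamma}(\cF)$ is also compact. The same argument with $J^*$ shows that $\mathcal W^*$ is isometric on the absolutely continuous subspace of $A_\gamma$, and the second assertion follows. For the last one, take $\eta=1$ on the ball.
\end{proof}

\section{Essential and absolutely continuous spectra}

\begin{theorem}\label{ess}
Let $\wA$ be any selfadjoint realization, corresponding to $T$ in $V$. Then $\se\wA=\Lambda\cup\se T$. If $B\inj_V\in\cC_1$, then also
\begin{equation}\label{acformula}
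\wA_\ac\simeq(A_0)_\ac\oplus T_\ac .
\end{equation}
\end{theorem}

\begin{proof}
Let $\equiv$ denote equality modulo compact operators, or modulo $\cC_1$ if $B\inj_V\in\cC_1$. Put $R=(A_\gamma-i)^{-1}$. Since $(A_\gamma\pm i)^{-1}B^{-1}$ is bounded, Lemma~\ref{cut} gives $R\inj_V\equiv0$ and $\pr_VR\equiv0$.

For $f\in H$ let $u=(\wA-i)^{-1}f$ and $v=\pr_\zeta u=u-B(f+iu)$; both depend boundedly on $f$. From $(A_\gamma-i)(u-v)=f+iv$ and \eqref{corr} we get
\[
u=v+R(f+iv),\qquad (T-i)v=\pr_Vf+i\pr_VR(f+iv).
\]
Let $R_\perp$ be the compression of $R$ to $V^\perp$. With respect to $H=V^\perp\oplus V$ it follows that
\[
(\wA-i)^{-1}\equiv R_\perp\oplus(T-i)^{-1},\qquad R\equiv R_\perp\oplus0 .
\]
Consider the Cayley transforms $U_X=I+2i(X-i)^{-1}$. After interchanging the two copies of $V$ in $H\oplus V=V^\perp\oplus V\oplus V$, we have $U_{\wA}\oplus I_V\equiv U_{A_\gamma}\oplus U_T$. The assertions now follow from (a), Lemma~\ref{cut} $3^\circ$ and Proposition~\ref{wave}.
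\end{proof}

Theorem~\ref{ess} and Proposition~\ref{wave} show that every selfadjoint realization satisfies \eqref{three} for some $S$, with no term $S_{\rm d}$.

To decide when \eqref{acformula} holds we need a variant of the Weyl--von Neumann--Kuroda theorem in which the perturbation is given in advance. Its proof combines the usual Haar basis construction with a device familiar from the study of unitarily invariant spaces of operators \cite{FMS82}.

\begin{lemma}\label{wvn}
Let $X_0$ be a positive injective compact operator on $V$, with eigenvalues $b_k$ satisfying $c/k\le b_k\le C/k$ for all $k\ge1$, where $c>0$. Then there is a bounded selfadjoint $Y\le-I$ with $(Y-X_0)_\ac\not\simeq Y_\ac$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the set of bounded selfadjoint $X$ such that $(Y+X)_\ac\simeq Y_\ac$ for all bounded selfadjoint $Y$. It is a real vector space, invariant under unitary conjugation. If the lemma is false, then $X_0\in\mathcal I$, since a constant may be added to $Y$.

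Fix an integer $M\ge2C/c$ and pair the eigenvectors with indices $2l-1$ and $2Ml$. Then $b_{2l-1}-b_{2Ml}\ge c/(4l)$, and infinitely many eigenvectors are left unpaired. Conjugate $X_0$ by a rotation through an angle $\theta_l$ in the plane of the $l$-th pair, for all $l$. Do the same with $-\theta_l$, and subtract. The result has the eigenvalues $\pm(b_{2l-1}-b_{2Ml})\sin2\theta_l$ and vanishes on the unpaired vectors. Hence $\mathcal I$ contains every operator unitarily equivalent to $X\oplus(-X)\oplus0$, where $X$ is compact and selfadjoint, $s_l(X)=O(1/l)$, and the last summand is infinite dimensional.

In $L_2(0,1)$, let $\pi_j$ be the projection onto the functions that are constant on dyadic intervals of length $2^{-j}$, and let $x_j=\pi_jx$. The operator $Y_1=\sum_{j\ge0}x_j(\pi_{j+1}-\pi_j)$ is diagonal in the Haar basis. For $X=x-Y_1$ we have
\[
\|X(I-\pi_j)\|\le\sum_{i\ge j}\|x-x_i\|_{L_\infty}\le2^{-j},\qquad \operatorname{rank}\pi_j=2^j ,
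\]
so $s_l(X)=O(1/l)$. Adding $X\oplus(-X)\oplus0$ to the pure point operator $Y_1\oplus(-Y_1)\oplus0$ produces absolutely continuous spectrum. This is a contradiction.
\end{proof}

\begin{theorem}\label{threshold}
In the smooth case, \eqref{acformula} holds for all selfadjoint realizations if $n\le2m$. If $n>2m$, it fails for some invertible realization of Neumann type.
\end{theorem}

\begin{proof}
For $p=1,2$, elliptic regularity gives
\[
B^{1+p/2}H=\{u\in H^{(2+p)m}(\Omega)\mid \gamma u=0,\ \gamma Au=0\}.
\]
The system $\{\gamma,\chi,\gamma A\}$ is normal, with orders $0,\dots,3m-1$, so its trace map is surjective \cite[Ch.~2]{LM72}. By \eqref{prZ}, the range of $\pr_ZB^{p/2}$ is therefore $\gamma_Z^*\prod_jH^{pm+j+\frac12}(\Sigma)$. If two bounded operators $X_1,X_2$ have the same range, then $\|X_1^*z\|\asymp\|X_2^*z\|$ \cite{D66}. Thus
\begin{equation}\label{equiv}
\|B^{p/2}z\|^2\asymp\sum_{j<m}\|\gamma_jz\|^2_{H^{-pm-j-\frac12}(\Sigma)},\qquad z\in Z,\quad p=0,1,2 .
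\end{equation}
Let $\omega_l$ be an orthogonal basis of eigenfunctions of $1-\Delta_\Sigma$, normalized in $H^{-\frac12}(\Sigma)$, with eigenvalues $\asymp l^{2/(n-1)}$. By \eqref{equiv}, $s_l(B\inj_Z)=O(l^{-2m/(n-1)})$. This is summable for $n\le2m$, and then Theorem~\ref{ess} applies.

Let $n>2m$. The integers $l_k=\lfloor k^{(n-1)/2m}\rfloor$ are distinct. Let $V$ be the closed span of the functions $z_k=\gamma_Z^{-1}(\omega_{l_k},0,\dots,0)$. By \eqref{equiv},
\[
\Big\|B^{p/2}\sum_kc_kz_k\Big\|^2\asymp\sum_k|c_k|^2k^{-p},\qquad p=0,1,2 .
\]
So $B\inj_V\in\cC_2$, and $B_V=\pr_VB\inj_V$ has eigenvalues $\asymp1/k$. Take $Y$ from Lemma~\ref{wvn} with $X_0=B_V$, and put $T=(Y-B_V)^{-1}$. By \eqref{krein},
\[
\wA^{-1}=\begin{pmatrix}B_1&B_2\\B_2^*&Y\end{pmatrix}\quad\text{on }V^\perp\oplus V,\qquad B_1\ge0,\quad B_2\in\cC_2 .
\]
The operator $X=\int_0^\infty e^{-tB_1}B_2e^{tY}dt$ is in $\cC_2$ and solves $B_1X-XY=B_2$. Let $\Theta=\left(\begin{smallmatrix}0&X\\-X^*&0\end{smallmatrix}\right)$. Then $e^\Theta$ is unitary, and modulo $\cC_1$,
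\[
e^\Theta\wA^{-1}e^{-\Theta}\equiv\wA^{-1}+[\Theta,B_1\oplus Y]=B_1\oplus Y .
\]
By (a), the negative part of $(\wA^{-1})_\ac$ is equivalent to $Y_\ac$. Formula \eqref{acformula} would make it equivalent to $(T^{-1})_\ac=(Y-B_V)_\ac$, so \eqref{acformula} is false.

Finally, extend $T^{-1}$ to $Z$ by an injective selfadjoint trace class operator on $Z\ominus V$. This gives a realization of Neumann type and changes neither side of \eqref{acformula}.
\end{proof}

\section{Perturbations with a prescribed spectral part}

The following lemma is the main construction. It is stated abstractly, and for normal operators, because it will be used with two different choices of $L$.

\begin{lemma}\label{embed}
Let $L_{\max}$ be a closed operator in $H$ with a selfadjoint restriction $L_\gamma\ge0$, and put $Q=(1+L_\gamma)^{-1/2}$. Let $V\subset\ker L_{\max}$ be a closed infinite dimensional subspace on which $Q$ is compact. Let $N$ be a normal operator in a Hilbert space $\cK$, with spectral measure carried by $\{0\}\cup(\C\setminus\se L_\gamma)$.

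There is an orthogonal decomposition $N=\bigoplus_{j\ge0}N_j$, $\cK=\bigoplus_{j\ge0}\cK_j$, with $\cK_0=\ker N$ and with $N_j$, $N_j^{-1}$ bounded for $j\ge1$, that has the following property. For any numbers $\eps_j>0$ there is an isometry $W:\cK\to H$ whose restrictions to the $\cK_j$ have the form $W_j=\Phi_j+\Psi_j$, where $\Psi_0=0$ and
\begin{gather}
\ran\Phi_j\subset V,\qquad \ran\Psi_j\subset D(L_\gamma),\qquad L_\gamma\Psi_j=W_jN_j,\label{e1}\\
\|Q\Phi_j\|_1+\|Q^{-1}\Psi_j\|_1\le\eps_j .\label{e2}
\end{gather}
In particular $L_{\max}W_j=W_jN_j$ and $\|QW_j\|_1\le\eps_j$.
\end{lemma}

\begin{proof}
\emph{The linear equation.} Cover $\C\setminus(\{0\}\cup\se L_\gamma)$ by countably many discs $|\zeta-\zeta_j|\le r_j$, $j\ge1$, such that the doubled discs $|\zeta-\zeta_j|\le2r_j$ also lie in this set. A subordinate Borel partition defines the $\cK_j$, with $\|N_j-\zeta_j\|\le r_j$. The spectral subspace $F_j$ of $L_\gamma$ for the doubled disc is finite dimensional. On $F_j^\perp$ the operator $R_j=(L_\gamma-\zeta_j)^{-1}$ exists and has norm at most $1/(2r_j)$. For bounded $\Phi:\cK_j\to V\cap F_j^\perp$ put
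\[
\mathcal T_j\Phi=R_j\sum_{k\ge0}R_j^k\,\Phi\,N_j(N_j-\zeta_j)^k .
\]
Then $\Psi=\mathcal T_j\Phi$ maps into $D(L_\gamma)$ and satisfies $(L_\gamma-\zeta_j)\Psi=\Phi N_j+\Psi(N_j-\zeta_j)$. This is the equation $L_\gamma\Psi=(\Phi+\Psi)N_j$. Since $Q$ commutes with $R_j$,
\begin{equation}\label{Tj}
\|Q^{-1}\mathcal T_j\Phi\|_1\le C_j\|Q\Phi\|_1,\qquad C_j=2\|Q^{-2}R_j\|\,\|N_j\| .
\end{equation}
For $j=0$ put $F_0=\{0\}$, $\mathcal T_0=0$ and $C_0=0$.

\emph{A first approximation.} Choose a decreasing sequence $\delta_j>0$ with $\sum_jC_j\delta_j\le1/100$ and $2(1+C_j)\delta_j\le\eps_j$. Every subspace of finite codimension in $V$ contains unit vectors $e$ with $\|Qe\|$ arbitrarily small. We can therefore choose, one at a time, orthonormal vectors $e_{j,i}\in V$ ($j\ge0$, $i\ge1$) such that
\[
e_{j,i}\perp F_0+\dots+F_j,\qquad\|Qe_{j,i}\|\le2^{-i-j-1}\delta_j .
\]
Let $\Phi^0:\cK\to V$ be the isometry that sends an orthonormal basis of each $\cK_j$ to $e_{j,1},e_{j,2},\dots$. Let $\Pi_j$ be the projection onto $\cK_j$, and put $\Pi_{\ge j}=\sum_{l\ge j}\Pi_l$. Then $\Phi^0\Pi_{\ge j}$ maps into $V\cap F_j^\perp$, and $\|Q\Phi^0\Pi_{\ge j}\|_1\le\delta_j$.

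Call a bounded operator $\Gamma$ on $\cK$ \emph{triangular} if $\Gamma\Pi_j=\Pi_{\ge j}\Gamma\Pi_j$ for all $j$. For such $\Gamma$ define
\[
\Phi_j=\Phi^0\Gamma|_{\cK_j},\qquad\Psi_j=\mathcal T_j\Phi_j,\qquad\Psi(\Gamma)=\sum_j\Psi_j\Pi_j,\qquad W=\Phi^0\Gamma+\Psi(\Gamma).
\]
Then \eqref{e1} holds, and $\|Q\Phi_j\|_1\le\delta_j\|\Gamma\|$. By \eqref{Tj}, estimate \eqref{e2} holds when $\|\Gamma\|\le2$. The map $\Gamma\mapsto\Psi(\Gamma)$ is linear, with $\|\Psi(\Gamma)\|_2\le\|\Gamma\|/100$. It remains to choose $\Gamma$ so that $W^*W=I$.

\emph{The nonlinear equation.} Let $\mathcal X$ be the real Banach space of triangular Hilbert--Schmidt operators $X$ whose diagonal blocks $\Pi_jX\Pi_j$ are selfadjoint. The map $X\mapsto X+X^*$ is a bijection from $\mathcal X$ onto the selfadjoint Hilbert--Schmidt operators. Its inverse $\tau$ has norm at most $1$. Take $\Gamma=I+X$ with $X\in\mathcal X$, and write $\Psi=\Psi(I+X)$ and $Y=\Phi^0X+\Psi$. Then $W=\Phi^0+Y$, and $W^*W=I$ is equivalent to
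\begin{equation}\label{fix}
X=-\tau\big(\Phi^{0*}\Psi+\Psi^*\Phi^0+Y^*Y\big).
\end{equation}
On the ball $\|X\|_2\le0.1$ we have $\|\Psi\|_2\le0.011$ and $\|Y\|_2\le0.111$. There the right-hand side of \eqref{fix} has norm at most $0.022+0.111^2<0.1$, and Lipschitz constant at most $0.02+2\cdot0.111\cdot1.01<1$. The contraction principle gives a solution.
\end{proof}

An intertwining isometry can be completed to a realization by the following observation, which goes back to \cite[Lemma~2.1]{ABN98}.

\begin{lemma}\label{complete}
Let $S$ be selfadjoint in $\cK$, and let $W:\cK\to H$ be an isometry with $\Ama W\supset WS$. Put $P=I-WW^*$ and $H'=PH$. Then
\[
\Ami':Pg\mapsto PAg,\qquad g\in C_0^\infty(\Omega),
\]
is a densely defined symmetric operator in $H'$. If $A'$ is a selfadjoint extension of $\Ami'$ in $H'$, then $WSW^*\oplus A'$ is a selfadjoint realization of $A$.
\end{lemma}

\begin{proof}
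For $g\in C_0^\infty(\Omega)$ and $f\in D(S)$ we have $(W^*g,Sf)=(W^*Ag,f)$. So $W^*g\in D(S)$ and $SW^*g=W^*Ag$. It follows that $(PAg,Ph)=(Ag,h)-(SW^*g,W^*h)$ is a Hermitian form on $C_0^\infty(\Omega)$. Since $PC_0^\infty(\Omega)$ is dense in $H'$, the operator $\Ami'$ is well defined and symmetric. Finally, $WSW^*\oplus A'$ maps $g$ to $WW^*Ag+PAg=Ag$.
\end{proof}

\begin{theorem}\label{inverse}
Let $V$ be a closed infinite dimensional subspace of $Z$, and let $S$ be any selfadjoint operator. Let $\cF\subset\R\setminus\sigma(A_\gamma)$ be closed and bounded above. There is a selfadjoint operator $T$ in $V$ whose realization $\wA$ satisfies
\[
\se\wA=\Lambda\cup\se S,\qquad \wA_\ac\simeq (A_0)_\ac\oplus S_\ac,\qquad \wA_\cG\simeq S_\cG\oplus S_{\rm d}.
\]
Here $S_{\rm d}$ has no essential spectrum in $\cG$ and no spectrum in $\cF$. In particular $\wA_\cF\simeq S_\cF$.
\end{theorem}

\begin{proof}
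Write $S=S'\oplus S''$ in $\cK'\oplus\cK''$, with $S'=S_\cG$ and $S''=S_\Lambda$. Since $\Lambda\subset[c,\infty)$, the operator $(S'')^{-1}$ is bounded and nonnegative. By Lemma~\ref{cut} we can apply Lemma~\ref{embed} to $\Ama$, $A_\gamma$, $V$ and $N=S'\oplus0_{\cK''}$. Given $0<\eps<\frac12$, take the $\eps_j$ so small that
\begin{equation}\label{small}
\sum_j(1+\|N_j\|)\big(\|B^{1/2}W_j\|_1+\|\Psi_j\|\big)\le\eps .
\end{equation}
Let $W'$ and $W''$ be the restrictions of $W$ to $\cK'$ and $\cK''$. Then $\ran W''\subset V$, and $\Ama W'\supset W'S'$ because $\Ama$ is closed. Moreover $W'=\Phi'+\Psi'$, where $\ran\Phi'\subset V$ and $\Psi'$ acts on $\cK_j\cap\cK'$ as $\Psi_j=BW_jN_j$. In particular $\|\Psi'\|\le\eps$.

\emph{Definition of $\wA$.} Put $P=I-W'W'^*$, $H'=PH$ and $V'=V\cap H'$; note that $\ran W''\subset V'$. By \eqref{small}, the selfadjoint operator
\[
M=\sum_jB^{1/2}W_jN_jW_j^*B^{1/2}
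\]
has $\|M\|_1\le\eps$. Let $\widehat B=B^{1/2}(I-M)^{-1}B^{1/2}$. Choose $X\ge0$ in $H'$ with $\|X\|_1\le\eps$ and $\overline{\ran X}=V'$, and set
\[
X'=W''(S'')^{-1}W''^*+X,\qquad B'=P\widehat B|_{H'}+X' .
\]
The operator $B'$ is bounded, positive and injective on $H'$. For $g\in C_0^\infty(\Omega)$,
\[
B^{1/2}PAg=B^{1/2}(Ag-W'S'W'^*g)=(I-M)A_\gamma^{1/2}g ,
\]
so $\widehat BPAg=g$. Also $X'PAg=0$, since $PAg\perp V'$. Hence $B'PAg=Pg$, and $A'=(B')^{-1}$ is a selfadjoint extension of $\Ami'$. By Lemma~\ref{complete}, $\wA=W'S'W'^*\oplus A'$ is a selfadjoint realization.

\emph{The spectrum.} Let $B_0$ be the compression of $B$ to $(\ran W)^\perp$. By \eqref{small}, both
\[
B-(B_0\oplus0)\qquad\text{and}\qquad B'-\big(B_0\oplus W''(S'')^{-1}W''^*\big)
\]
have trace norm $O(\eps)$, with a constant depending only on $\|B\|$. From (a), Lemma~\ref{cut} $3^\circ$ and Proposition~\ref{wave} we obtain
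\[
\se A'=\Lambda,\qquad A'_\ac\simeq(A_0)_\ac\oplus S''_\ac .
\]
Since $\wA\simeq S'\oplus A'$, the three formulas follow, with $S_{\rm d}=A'_\cG$.

The spectrum of $(S'')^{-1}$ is contained in $\sigma(B)$, so $\sigma(B')$ lies within distance $O(\eps)$ of $\sigma(B)$. The set $\{1/\lambda\mid\lambda\in\cF,\ \lambda>0\}$ is closed and disjoint from the compact set $\sigma(B)$. As $A'$ has a positive lower bound, it has no spectrum in $\cF$ when $\eps$ is small.

\emph{The subspace.} We must check that the closure $\widetilde V$ of $\pr_\zeta D(\wA)$ equals $V$. For $f\in D(S')$,
\[
\pr_\zeta W'f=W'f-BW'S'f=\Phi'f .
\]
The identity $(I-M)^{-1}=I+M(I-M)^{-1}$ gives $\widehat B=B+\Psi'W'^*\widehat B$. For $f\in H'$ we therefore have
\[
\pr_\zeta B'f=B'f-Bf=-\Phi'W'^*\widehat Bf+X'f .
\]
Thus $\widetilde V$ is the closure of $\ran\Phi'+\ran X'$, which is the closure of $\ran\Phi'+V'$. Now $W'^*\Phi'=I-W'^*\Psi'$ is invertible, and $v-\Phi'(W'^*\Phi')^{-1}W'^*v\in V'$ for every $v\in V$. Hence $\widetilde V=V$.
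\end{proof}

\begin{remark}\label{sharp}
In the smooth case, the choice $V=Z$ gives a Neumann-type condition. The spaces $V$ of \cite[Th.~6.1]{G11} are also allowed, so the Dirichlet part of the normal boundary conditions considered there can be kept.

The term $S_{\rm d}$ cannot be omitted in general. If $\inf\sigma(A_\gamma)<\inf\Lambda$, then $\Ami$ has lower bound less than $\inf\Lambda$. Every selfadjoint realization then has spectrum in $\cG$, even when $S$ has none. Nor can the singular part on $\Lambda$ be prescribed in general, as the case $m=1$ of Theorem~\ref{class} shows.

We do not know whether $\cF$ can always be replaced by all of $\R\setminus\sigma(A_\gamma)$. Nor do we describe, for general coefficients, which singular parts can occur on $\Lambda$. The next section settles both questions for powers of operators that equal $-\Delta$ near infinity.
\end{remark}

\section{Powers of second-order operators}

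In this section $\Omega$ is connected, $\cO$ has an interior point, and
\begin{equation}\label{L}
A=L^m,\qquad L=-\sum_{j,k}\partial_ja_{jk}(x)\partial_k+a_0(x).
\end{equation}
The coefficients are real and smooth, $(a_{jk})$ is symmetric and positive definite, and $a_0\ge0$. We assume that $L=-\Delta$ for $|x|\ge\rho_0$, where $\cO\subset\{|x|<\rho_0\}$, and we take $\eta=1$ near $\{|x|\le\rho_0\}$. Inequality \eqref{pos} holds for $A+1$. This suffices, since Lemma~\ref{cut} $1^\circ$, Proposition~\ref{wave} and Lemma~\ref{complete} are unaffected by adding a constant.

Let $\Af=(-\Delta)^m$ in $L_2(\R^n)$. Let $L_{\max}$ and $L_\gamma\ge0$ be the maximal and the Dirichlet realization of $L$ on $\Omega$, and put $Q=(1+L_\gamma)^{-1/2}$. We use two classical uniqueness theorems. A solution of $(L-\kappa)w=0$ on a connected open set vanishes identically if it vanishes on a nonempty open subset \cite{Ar57}. For $\kappa>0$, a square integrable solution of $(-\Delta-\kappa)w=0$ outside a ball is zero \cite{R43}.

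\begin{lemma}\label{zero}
The space $\ker L_{\max}$ is infinite dimensional, and $Q$ is compact on it.
\end{lemma}

\begin{proof}
Take a closed ball in $\cO$. For each smooth function on its boundary, there is a bounded solution of $Lz=0$ outside the ball with these boundary values. (Solve on an exhausting sequence of bounded domains and use the maximum principle.) For $r=|x|>\rho_0$, such a solution is a series of terms $r^{-a}Y(x/r)$, with $Y$ a spherical harmonic and $a\ge0$ an integer determined by the degree of $Y$. The terms with $2a\le n$ span a finite dimensional space, and $z$ is square integrable if they are absent. By unique continuation, restriction to $\Omega$ is injective. So $\dim\ker L_{\max}=\infty$.

For any $z\in\ker L_{\max}$, the expansion contains only terms with $2a\ge n+1$. They are orthogonal on spheres, so
\[
\int_{|x|>\rho}|z|^2\,dx\le\frac{\rho_0}{\rho}\|z\|^2,\qquad\rho\ge\rho_0 .
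\]
The operator $Q1_{\{|x|<\rho\}}$ is compact, because $Q$ maps into $H^1_0(\Omega)$. Letting $\rho\to\infty$ proves the second assertion.
\end{proof}

We next show that the positive singular spectrum of any realization is governed by an equation of order $2m-2$. The normalization of approximate eigenfunctions in the proof is in the spirit of subordinacy theory, cf.\ Kiselev and Last \cite{KL00}.

\begin{proposition}\label{singular}
Let $\wA$ be any selfadjoint realization of $L^m$. Let $f$ belong to its singular subspace, with spectral support in a compact subset $\cF$ of $(0,\infty)$. Then
\begin{equation}\label{reduced}
\sum_{k=0}^{m-1}\big(\wA^{(m-1-k)/m}f,\,L^kh\big)=0\qquad\text{for all }h\in C_0^\infty(\Omega).
\end{equation}
For $m=1$ this says that $f=0$.
\end{proposition}

\begin{proof}
Write $E=E_{\wA}$. Fix $\phi\in H$ and $h\in C_0^\infty(\Omega)$. Put $\mu=(E(\cdot)\phi,\phi)$, and let $\mu_{\rm s}$ be its singular part. The complex measures $(E(\cdot)\phi,L^kh)$ have densities $d_k$ with respect to $\mu$. Choose $\theta_l\in C_0^\infty(\Omega)$ equal to $1$ on an exhausting sequence of compact subsets of $\Omega$. By Lemma~\ref{cut} $1^\circ$, $\mu_l=\|\theta_lE(\cdot)\|_2^2$ is a locally finite measure.

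Let $I_\eps=[\lambda-\eps,\lambda+\eps]$. By the differentiation theorems for Radon measures \cite[Ch.~2]{Ma95}, the following hold for $\mu_{\rm s}$-almost every $\lambda$, as $\eps\to0$:
\begin{equation}\label{diff}
\frac{\mu(I_\eps)}{\eps}\to\infty,\qquad\frac{\mu_l(I_\eps)}{\mu(I_\eps)}=O(1)\ \text{ for each }l,\qquad\frac{(E(I_\eps)\phi,L^kh)}{\mu(I_\eps)}\to d_k(\lambda).
\end{equation}
Fix such a $\lambda>0$ and put $u_\eps=E(I_\eps)\phi/\mu(I_\eps)$. Then
\[
\|u_\eps\|=\mu(I_\eps)^{-1/2}=o(\eps^{-1/2}),\qquad\|(A-\lambda)^ju_\eps\|\le\eps^j\|u_\eps\|\to0\quad(j\ge1).
\]
Also $\|\theta_lu_\eps\|^2\le\mu_l(I_\eps)\|u_\eps\|^2=O(1)$. By interior estimates, $u_\eps$ converges in $C^\infty(\Omega)$ along a sequence $\eps\to0$. The limit $u$ solves $(A-\lambda)u=0$, and $(u,L^kh)=d_k(\lambda)$.

We claim that $u$ decays rapidly at infinity. For $v_\eps=(1-\eta)u_\eps$ and either choice of sign,
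\[
(\Af-\lambda\mp i\eps)v_\eps=w_\eps+r_\eps^\pm,\qquad w_\eps=-[A,\eta]u_\eps,\qquad\|r_\eps^\pm\|\le2\eps\|u_\eps\|=o(\eps^{1/2}).
\]
Here $w_\eps\to w=-[A,\eta]u$ in $C_0^\infty(\R^n)$. Take Fourier transforms, divide by $|\xi|^{2m}-\lambda\mp i\eps$, and test with $\psi\in\mathcal S(\R^n)$. The term containing $r_\eps^\pm$ tends to $0$, because
\[
\big\|\psi/(|\xi|^{2m}-\lambda\mp i\eps)\big\|_{L_2}=O(\eps^{-1/2}).
\]
Hence $v=(1-\eta)u$ is tempered, and
\[
\hat v=(|\xi|^{2m}-\lambda-i0)^{-1}\hat w=(|\xi|^{2m}-\lambda+i0)^{-1}\hat w .
\]
The equality of these two expressions means that $\hat w$ vanishes on the sphere $|\xi|^{2m}=\lambda$. Therefore $\hat v=\hat w/(|\xi|^{2m}-\lambda)\in\mathcal S(\R^n)$, which proves the claim.

Let $\kappa=\lambda^{1/m}$ and $y=\sum_{k<m}\kappa^{m-1-k}L^ku$. Then $(L-\kappa)y=(A-\lambda)u=0$, and $y$ is square integrable near infinity. By the two uniqueness theorems, $y=0$ in $\Omega$. Pairing with $h$, we find that
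\[
\sum_{k<m}\lambda^{(m-1-k)/m}d_k(\lambda)=0\qquad\text{for }\mu_{\rm s}\text{-almost every }\lambda>0 .
\]
Taking $\phi=f$, so that $\mu=\mu_{\rm s}$, and integrating over $\cF$ gives \eqref{reduced}.
\end{proof}

\begin{theorem}\label{class}
Let $A=L^m$ and $\Omega$ be as above. A selfadjoint operator in a separable Hilbert space is unitarily equivalent to a selfadjoint realization of $A$ on $\Omega$ if and only if it is unitarily equivalent to $\Af\oplus S$, where

$1^\circ$ for $m=1$, $S$ is a selfadjoint operator with $S\le0$;

$2^\circ$ for $m\ge2$, $S$ is an arbitrary selfadjoint operator.
\end{theorem}

\begin{proof}
Since $n\ge2$, the operator $\Af$ has Lebesgue spectrum of infinite multiplicity on $[0,\infty)$. Hence
\begin{equation}\label{absorb}
\Af\oplus X\simeq\Af\qquad\text{for every absolutely continuous }X\ge0 .
\end{equation}
By Proposition~\ref{wave}, every selfadjoint realization is equivalent to $\Af\oplus S$ for some $S$. If $m=1$, then $S_{(0,\infty)}$ is absolutely continuous by Proposition~\ref{singular}, and \eqref{absorb} allows us to remove it. This proves necessity.

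Conversely, let $S$ be as in the statement. Put $N=\nu(S)$, where $\nu(0)=0$ and
\[
\nu(\lambda)=|\lambda|^{1/m}e^{i\pi/m}\quad(\lambda<0),\qquad\nu(\lambda)=\lambda^{1/m}e^{2\pi i/m}\quad(\lambda>0,\ m\ge2).
\]
Then $N$ is normal, $N^m=S$, and the spectral measure of $N$ is carried by $\C\setminus(0,\infty)$. By Lemma~\ref{zero} we may apply Lemma~\ref{embed} with $V=\ker L_{\max}$. We get $L^mW_j=W_jN_j^m$ in the distribution sense, and so $\Ama W\supset WS$. Let $P$, $H'$ and $\Ami'$ be as in Lemma~\ref{complete}. We shall show that, for small $\eps_j$, the operator $\Ami'$ is nonnegative and its Friedrichs extension is absolutely continuous.

\emph{Choice of the $\eps_j$.} For $g\in C_0^\infty(\Omega)$ put $|g|_k^2=(L^kg,g)=\|L_\gamma^{k/2}g\|^2$. By \eqref{e1},
\[
N_j^*W_j^*g=W_j^*Lg=\Psi_j^*Lg .
\]
If $k=2p+1$ or $k=2p+2$, with $p\ge0$, then \eqref{e2} gives
\[
\|(N_j^*)^{p+1}W_j^*g\|=\|\Psi_j^*L^{p+1}g\|\le\eps_j\|QL_\gamma^{p+1}g\|\le\eps_j|g|_k .
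\]
In addition $\|W_j^*g\|^2\le\eps_j^2(\|g\|^2+|g|_1^2)$ for all $j\ge0$. Since $N_0=0$ and the other $N_j$ have bounded inverses, we can fix the $\eps_j$ so that
\begin{equation}\label{thin}
\sum_j\|N_j\|^k\|W_j^*g\|^2\le\tfrac12|g|_k^2\quad(1\le k\le m),\qquad\|W^*g\|^2\le\tfrac14\big(\|g\|^2+|g|_1^2\big).
\end{equation}

\emph{The Friedrichs extension.} For $0\le k\le m$ and $g,h\in C_0^\infty(\Omega)$ define
\[
q_k(g,h)=(Pg,L^kh)=(g,L^kh)-\sum_j\big(W_j^*g,(N_j^*)^kW_j^*h\big).
\]
Then $q_0(g,g)=\|Pg\|^2$ and $q_m(g,g)=(\Ami'Pg,Pg)$. By \eqref{thin},
\begin{equation}\label{qk}
\operatorname{Re}q_k(g,g)\ge\tfrac12|g|_k^2,\qquad|q_k(g,h)|\le\tfrac32|g|_k|h|_k\qquad(1\le k\le m).
\end{equation}
The spectral theorem gives $|g|_k^2\le\|g\|^2+|g|_m^2$. Together with \eqref{thin} this yields $\|g\|^2\le2\|Pg\|^2+\frac12|g|_m^2$. Thus $q_0+q_m$ is equivalent to $\|g\|^2+|g|_m^2$, hence to $\|g\|_{H^m}^2$, and all the $q_k$ extend continuously to $H_0^m(\Omega)$.

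Let $A'\ge0$ be the Friedrichs extension of $\Ami'$. By the equivalence of norms, $P$ is an isomorphism from $H_0^m(\Omega)$ onto the form domain of $A'$. If $A'Pg=0$, then $L_\gamma^{m/2}g=0$ by \eqref{qk}. This forces $\nabla g=0$ and $g=0$. So $A'$ is injective.

\emph{Absence of singular spectrum.} Consider the realization $\wA=WSW^*\oplus A'$. Fix $\lambda>0$, put $\kappa=\lambda^{1/m}$, and let $0<\delta\le\lambda/2$. Let $f\in H'$ be a singular vector for $A'$, with spectral support in $[\lambda-\delta,\lambda+\delta]$. Write $(A')^{j/m}f=Pg_j$ with $g_j\in H_0^m(\Omega)$, for $0\le j<m$. By the spectral theorem,
\[
\|g_0\|_{H^m}\le C\|f\|,\qquad\|g_j-\kappa^jg_0\|_{H^m}\le C\delta\|f\|,
\]
with $C$ independent of $\delta$ and $f$. Proposition~\ref{singular} says that $\sum_{k<m}q_k(g_{m-1-k},h)=0$ for $h\in C_0^\infty(\Omega)$. By continuity this holds also for $h=g_0$. Using \eqref{qk}, we conclude that
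\[
\kappa^{m-1}\|f\|^2\le\operatorname{Re}\sum_{k<m}\kappa^{m-1-k}q_k(g_0,g_0)\le C'\delta\|f\|^2 .
\]
Hence $f=0$ when $\delta$ is small. As $\lambda>0$ was arbitrary and $A'$ is nonnegative and injective, $A'$ is absolutely continuous.

Finally, Proposition~\ref{wave} and \eqref{absorb} give $\wA\simeq\Af\oplus\wA$. Therefore
\[
\wA\simeq\Af\oplus S\oplus A'\simeq\Af\oplus S .\qedhere
\]
\end{proof}

\begin{example}
Take $A=\Delta^2+1$ on a connected smooth exterior domain. For this operator, \cite[Section 6]{G11} shows that the essential spectrum $[1,\infty)$ can be enlarged at will. By Theorem~\ref{class}, the essential spectrum can also be left unchanged while its nature is altered. There is a selfadjoint realization with spectrum $[1,\infty)$ whose eigenvalues are exactly the rational numbers greater than $1$, with prescribed multiplicities, and whose singular continuous part is multiplication by the variable in $L_2$ of the Cantor measure on $[2,3]$.

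For $A=-\Delta+1$, on the other hand, every selfadjoint realization is purely absolutely continuous on $(1,\infty)$, however $T$ is chosen. Its part in $(-\infty,1]$ is arbitrary, and determines the realization up to unitary equivalence.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABMN05} S.~Albeverio, J.~Brasche, M.~Malamud and H.~Neidhardt, \emph{Inverse spectral theory for symmetric operators with several gaps: scalar-type Weyl functions}, J. Funct. Anal. 228 (2005), 144--188.

\bibitem{ABN98} S.~Albeverio, J.~Brasche and H.~Neidhardt, \emph{On inverse spectral theory for self-adjoint extensions: mixed types of spectra}, J. Funct. Anal. 154 (1998), 130--173.

\bibitem{Ar57} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BK22} J.~Behrndt and A.~Khrabustovskyi, \emph{Construction of self-adjoint differential operators with prescribed spectral properties}, Math. Nachr. 295 (2022); arXiv:1911.04781.

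\bibitem{B62} M.~Sh.~Birman, \emph{Perturbations of the continuous spectrum of a singular elliptic operator by varying the boundary and the boundary conditions}, Vestnik Leningrad. Univ. 17 (1962), 22--55.

\bibitem{Br04} J.~Brasche, \emph{Spectral theory for self-adjoint extensions}, in: Spectral Theory of Schr\"odinger Operators, Contemp. Math. 340, Amer. Math. Soc., 2004, 51--96.

\bibitem{D66} R.~G.~Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{FMS82} C.~K.~Fong, C.~R.~Miers and A.~R.~Sourour, \emph{Lie and Jordan ideals of operators on Hilbert space}, Proc. Amer. Math. Soc. 84 (1982), 516--520.

\bibitem{GM08} F.~Gesztesy and M.~M.~Malamud, \emph{Spectral theory of elliptic operators in exterior domains}, arXiv:0810.1789.

\bibitem{G68} G.~Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 425--513.

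\bibitem{G11} G.~Grubb, \emph{Perturbation of essential spectra of exterior elliptic problems}, Appl. Anal. 90 (2011), 103--123; arXiv:0811.1724, whose numbering we use.

\bibitem{I68} T.~Ikebe, \emph{Wave operators for $-\Delta$ in a domain with non-finite boundary}, Publ. RIMS Kyoto Univ. Ser. A 4 (1968), 413--418.

\bibitem{KL00} A.~Kiselev and Y.~Last, \emph{Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains}, Duke Math. J. 102 (2000), 125--150.

\bibitem{LM72} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{M10} M.~M.~Malamud, \emph{Spectral theory of elliptic operators in exterior domains}, Russ. J. Math. Phys. 17 (2010), 96--125.

\bibitem{MN11} M.~M.~Malamud and H.~Neidhardt, \emph{On the unitary equivalence of absolutely continuous parts of self-adjoint extensions}, J. Funct. Anal. 260 (2011), 613--638.

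\bibitem{MPS18} A.~Mantile, A.~Posilicano and M.~Sini, \emph{Limiting absorption principle, generalized eigenfunctions, and scattering matrix for Laplace operators with boundary conditions on hypersurfaces}, J. Spectr. Theory 8 (2018), 1443--1486.

\bibitem{Ma95} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

\bibitem{Mi23} A.~Michelangeli, \emph{On creating new essential spectrum by self-adjoint extension of gapped operators}, arXiv:2304.02579.

\bibitem{R43} F.~Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch. Math.-Verein. 53 (1943), 57--65.

\bibitem{Y92} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
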